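\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof for a dispersive flow]
{A short existence and uniqueness proof for a third-order dispersive flow
into K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Onodera's local existence and uniqueness theorem
for a third-order dispersive flow of closed curves in a K\"ahler manifold.
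Mollifying by parallel transport turns the flow into an ordinary
differential equation, and uniqueness follows from a single $L^2$
inequality. We also reprove the global theorem for surfaces of constant
curvature.
\end{abstract}
\maketitle

\section{Introduction}

Let $(N,J,g)$ be a K\"ahler manifold, let $a,b\in\RR$, and put
$\TT=\RR/\mathbb{Z}$. We consider the problem
\begin{alignat}{2}
u_t&=F(u):=a\,\nabla_x^2u_x+J_u\nabla_xu_x+b\,g_u(u_x,u_x)u_x
&\quad\text{in}\quad&\RR\times\TT,\label{pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&\TT,\label{data}
\end{alignat}
for an $N$-valued map $u$, where $\nabla_x$ is the Levi-Civita covariant
derivative along the curve $u(t,\cdot)$.

The equation comes from the theory of vortex filaments. On the sphere
$\mathbb{S}^2$ it is the model of Da Rios when $a=b=0$ (see
\cite{Hasimoto}), and the model of Fukumoto and Miyazaki \cite{FM} when
$b=a/2$.

We recall what is known. For $a=b=0$, Koiso \cite{Koiso} solved the problem
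locally in time for K\"ahler targets. For $N=\mathbb{S}^2$ and $b=a/2$,
Nishiyama and Tani \cite{NT} solved it globally. The general case is due to
Onodera \cite{O}. He adds the parabolic term $-\ep\nabla_x^3u_x$, solves the
resulting system near $N$ in a Euclidean space, proves that the solution
stays on $N$, and derives estimates uniform in $\ep$. For uniqueness he
estimates the difference of two solutions in $H^1$, using frames of the
normal bundle. The same regularization underlies the later work of Chihara
and Onodera \cite{CO} on almost Hermitian targets, with data in $H^5$, and
that of Sun and Wang \cite{SW} on a variant of \eqref{pde}, with uniqueness
in $H^4$. For Schr\"odinger maps, McGahagan \cite{McG} and Song and Wang
\cite{SoW} prove uniqueness by transporting the first derivatives of one
solution to the other.

Our purpose is to prove the theorems of \cite{O} more simply. By Nash's
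theorem \cite{Nash}, every Riemannian manifold has a smooth isometric
embedding into some $\RR^d$. We fix one and regard $N$ as a submanifold of
$\RR^d$.

\begin{definition}
$H^{m+1}(\TT;N)$ is the set of $N$-valued elements of $H^{m+1}(\TT;\RR^d)$,
with the induced topology. The covariant norm of $H^k(\TT;TN)$ is written
$$
\|u_x\|_k^2=\sum_{j=0}^k\int_\TT|\nabla_x^ju_x|^2dx .
$$
\end{definition}

\begin{theorem}\label{thm:local}
Let $m\geqslant2$ be an integer and let $\Omega\subset N$ be compact. For
every $u_0\in H^{m+1}(\TT;N)$ with values in $\Omega$, the problem
\eqref{pde}-\eqref{data} has a unique solution
$u\in C([-T,T];H^{m+1}(\TT;N))$, where $T>0$ depends only on $a$, $b$, $N$,
$\Omega$ and an upper bound for $\|u_{0x}\|_2$.
\end{theorem}

For compact $N$ one takes $\Omega=N$. For noncompact $N$, the set $\Omega$
is not mentioned in \cite[Theorem~1.1]{O}, but it enters the proof there,
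and in general it cannot be omitted. Indeed, let $N$ be the flat half-plane
$\{\operatorname{Re}\zeta<0\}$ and $a=b=0$. The solution
$ie^{-4\pi^2it}\cos2\pi x-\delta$ leaves $N$ at a time which tends to $0$
with $\delta$, while $\|u_{0x}\|_2$ is fixed. See also
Remark~\ref{rem:complete}.

\begin{theorem}\label{thm:global}
Let $N$ be a compact Riemann surface of constant Gaussian curvature $K$, and
let $b=aK/2$. Then the solution in Theorem~\ref{thm:local} extends to a
unique solution in $C(\RR;H^{m+1}(\TT;N))$.
\end{theorem}

Our proof of Theorem~\ref{thm:local} rests on two observations. First, let
$\Phi_u$ be convolution in a parallel frame along $u$. Then $u_t=\Phi_uF(u)$
is an ordinary differential equation whose vector field is tangent to $N$.
Since $\Phi_u$ commutes with $\nabla_x$ and $J$, the leading part of the
equation remains skew-symmetric. No parabolic theory is needed, and there
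are no viscous terms to absorb. Secondly, for curves bounded in $C^2$,
$$
\Bigl|\int_\TT\la F(u)-F(v),u-v\ra\,dx\Bigr|
\leqslant C\int_\TT|u-v|^2dx .
$$
This gives uniqueness without differentiating the equation. It uses neither
normal frames nor transport between two solutions.

Several ingredients are borrowed. Solving a mollified equation as an
ordinary differential equation, and using the commutator lemma of Friedrichs
\cite{Fr}, is the classical method for symmetric hyperbolic systems
\cite[Chapter~16]{Taylor}. Parallel frames go back to \cite{Hasimoto,CSU},
and their holonomy on $\TT$ is treated in \cite{RRS}. The cancellations in
our energy estimate are those of \cite{O}, and we recover continuity in time
by the standard argument also used there. The quadratic smallness of the
normal part of $u-v$ is familiar from uniqueness proofs for wave maps
\cite{SS} and harmonic map flows. For $N=\mathbb{S}^2$ and $a=b=0$, Jerrard
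and Smets \cite{JS} proved by other means an $L^2$ estimate modulo
translations, in which one of the two solutions may be rough. We have not
seen the two observations above applied to \eqref{pde}.

Section~\ref{sec:pre} fixes notation and writes \eqref{pde} in $\RR^d$.
Section~\ref{sec:reg} constructs approximate solutions, and
Section~\ref{sec:energy} bounds them. Theorems~\ref{thm:local} and
\ref{thm:global} are proved in Sections~\ref{sec:proof} and
\ref{sec:global}.

\section{Geometric Preliminaries}\label{sec:pre}

We write $\la\cdot,\cdot\ra$ for the Euclidean inner product, and
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\TT;\RR^d)$. For $p\in N$, let $P(p)$ be the orthogonal projection onto
$T_pN$ and let $Q(p)=\mathrm{Id}-P(p)$. We regard $J(p)$ as a skew-symmetric
matrix vanishing on the normal space. The second fundamental form $A(p)$ is
likewise extended by zero when one of its arguments is normal.

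Let $\pi:O\to N$ be the projection of a tubular neighbourhood $O$. Then $N$
is closed in $O$, and we extend $P$, $J$, $A$ to $O$ by composing with
$\pi$. Taylor's formula for $\pi$ gives
\begin{equation}\label{chord}
|Q(p)(p-p')|\leqslant C|p-p'|^2
\end{equation}
for $p,p'$ in a compact subset of $N$.

For a tangent field $V$ along a curve $u$,
\begin{equation}\label{gauss}
\nabla_xV=P(u)V_x=V_x-P(u)_xV=V_x-A(u)(u_x,V),
\end{equation}
and $\|V\|_{L^\infty}\leqslant\|V\|+\|\nabla_xV\|$. Put $q_j=\nabla_x^ju_x$.
By induction,
\begin{equation}\label{equiv}
q_j=\p_x^{j+1}u+B_j(u),
\end{equation}
where $B_j(u)$ is a polynomial in $u_x,\dots,\p_x^ju$ with coefficients
smooth in $u$, and each monomial carries $j+1$ derivatives. Restrict
attention to curves in a fixed compact subset of $N$. Then
$B_j:H^{\max\{j,2\}}\to L^2$ is continuous and bounded on bounded sets, and
$|B_1|\leqslant C|q_0|^2$. So for $k\geqslant1$, by induction, a bound on
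$\|u_x\|_k$ is equivalent to a bound on $\|u\|_{H^{k+1}}$.

The cubic terms of the equation form a gradient.

\begin{lemma}\label{lem:form}
Let $G(p,\xi)=\frac a4|A(p)(\xi,\xi)|^2+\frac b4|\xi|^4$, and let $G_\xi$ be
its gradient in $\xi\in\RR^d$. For $u\in H^3(\TT;N)$,
\begin{equation}\label{form}
F(u)=aP(u)u_{xxx}+J(u)u_{xx}+G_\xi(u,u_x).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Put $n=A(u)(u_x,u_x)$. Then $q_1=u_{xx}-n$, so $Jq_1=Ju_{xx}$ and
$q_2=Pu_{xxx}-Pn_x$. For $\eta\in\RR^d$, differentiating
$\la n,P(u)\eta\ra=0$ and using \eqref{gauss} gives
$-\la Pn_x,\eta\ra=\la n,A(u)(u_x,\eta)\ra$. This is the derivative of
$\frac14|A(u)(\xi,\xi)|^2$ at $\xi=u_x$ in the direction $\eta$.
\end{proof}

We use \eqref{form} to define $F$ on curves with values in $O$.

\section{Regularization by Parallel Transport}\label{sec:reg}

Fix an even function $\varphi\geqslant0$ in $C_c^\infty(-1,1)$ with integral
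$1$, and set $\varphi_\ep(x)=\ep^{-1}\varphi(x/\ep)$ for $\ep\in(0,1)$. View
$u\in H^3(\TT;N)$ as a periodic curve on $\RR$, and let $\tau(x,y)$ be
parallel transport along it from $y$ to $x$. For a periodic tangent field
$V$ along $u$, define another such field by
$$
\Phi_uV(x)=\int_\RR\varphi_\ep(x-y)\,\tau(x,y)V(y)\,dy .
$$
The approximate problem is
\begin{equation}\label{reg}
u_t=\Phi_uF(u),\qquad u(0)=u_0 .
\end{equation}

\begin{proposition}\label{prop:ode}
Let $u_0\in H^{m+1}(\TT;N)$ with $m\geqslant2$. Then \eqref{reg} has a
solution $u^\ep\in C^1(I_\ep;H^{m+1}(\TT;N))$ on an open interval
$I_\ep\ni0$. It continues in both time directions as long as it is bounded
in $H^{m+1}$ and takes values in a compact subset of $N$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:ode}]
For $v\in H^{m+1}(\TT;\RR^d)$ with values in $O$, let $U$ be the matrix
solution of $U_x=P(v)_xU$, $U(0)=\mathrm{Id}$, and put
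$$
Y(v)(x)=U(x)\int_\RR\varphi_\ep(x-y)\,U(y)^{-1}F(v)(y)\,dy .
$$
This is periodic because $U(x+1)=U(x)U(1)$. If $v$ is $N$-valued, then
\eqref{gauss} shows that $U(x)U(y)^{-1}=\tau(x,y)$ on $T_{v(y)}N$. In that
case $P(v)Y(v)=\Phi_vF(v)$.

Let $v$ range over a bounded set of $H^{m+1}$, with values in a compact
subset of $O$. Then $v\mapsto F(v)\in L^2$ and $v\mapsto P(v)_x\in H^m$ are
bounded and Lipschitz. So are $v\mapsto U^{\pm1}\in H^{m+1}(-1,2)$: apply
Gronwall's inequality to the linear equations for $U^{\pm1}$, and then
differentiate them $m$ times. Convolution with $\varphi_\ep$ maps
$L^2(-1,2)$ into the algebra $H^{m+1}(0,1)$. Hence
$v\mapsto P(v)Y(v)\in H^{m+1}$ is bounded and Lipschitz on such sets. The
Picard--Lindel\"of theorem gives a solution of $v_t=P(v)Y(v)$, $v(0)=u_0$,
which continues while it stays in such a set.

For fixed $x$, the point $y(t)=v(t,x)$ solves $y'=P(y)\eta(t)$, where
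$\eta(t)=Y(v(t))(x)$ is continuous. This vector field is tangent to $N$, and
$N$ is closed in $O$. By uniqueness for ordinary differential equations,
$y(t)$ stays in $N$. Thus $v$ solves \eqref{reg}.
\end{proof}

We write $\Phi=\Phi_u$ and $L=\nabla_x\Phi$.

\begin{lemma}\label{lem:moll}
The operator $\Phi$ is symmetric, commutes with $\nabla_x$ and $J$, and has
norm at most $1$ on $L^2$ and on $L^\infty$. It satisfies
$\|\Phi V-V\|\leqslant\ep\|\nabla_xV\|$. The operators $L$ and
$(a\nabla_x^3+J\nabla_x^2)\Phi$ are bounded and skew-symmetric on $L^2$. If
$S$ is a field of symmetric endomorphisms of $u^{-1}TN$, then
\begin{equation}\label{friedrichs}
|(SLV,V)|\leqslant C\|\nabla_xS\|_{L^\infty}\|V\|^2,
\end{equation}
where $C$ depends only on $\varphi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moll}]
Take a parallel orthonormal frame along $u$ over $\RR$. In it,
$\nabla_x=\p_x$, the matrix $J$ is constant by the K\"ahler condition, and
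$\Phi$ is convolution with $\varphi_\ep$. The frame need not be periodic.
However, the components of every periodic field satisfy $V(x+1)=HV(x)$ with
one fixed orthogonal matrix $H$. So $\la V(x-h),W(x)\ra$ is periodic in $x$,
and translations are isometries of $L^2$. All claims before
\eqref{friedrichs} are now the usual properties of convolution with an even
kernel. Finally, $2(SLV,V)=((SL-LS)V,V)$, and
$$
(SL-LS)V(x)=\int_\RR\varphi_\ep'(x-y)\bigl(S(x)-S(y)\bigr)V(y)\,dy .
$$
Since $\int|y\varphi_\ep'(y)|\,dy$ does not depend on $\ep$, Young's
inequality gives \eqref{friedrichs}.
\end{proof}

\section{Geometric Energy Estimate}\label{sec:energy}

This section proves the following uniform bounds.

\begin{proposition}\label{prop:uniform}
Under the hypotheses of Theorem~\ref{thm:local}, there is $T>0$, with the
dependence stated there, such that $[-T,T]\subset I_\ep$ for all $\ep$. On
$[-T,T]$ the curves $u^\ep(t)$ lie in a fixed compact subset of $N$, and
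\begin{equation}\label{uniform}
\|u^\ep_t(t)\|\leqslant C,\qquad
\|u^\ep_x(t)\|_m^2\leqslant\|u_{0x}\|_m^2+C|t|,
\end{equation}
with $C$ independent of $\ep$.
\end{proposition}

It rests on one differential inequality. Let $R$ be the curvature tensor of
$N$.

\begin{lemma}\label{lem:energy}
Let $u=u^\ep$ and $2\leqslant k\leqslant m$. Then
\begin{equation}\label{energy}
\Bigl|\frac{d}{dt}\|u_x\|_k^2\Bigr|\leqslant C\|u_x\|_k^2,
\end{equation}
where $C$ depends only on $a$, $b$, $k$, a bound for
$\|u_x\|_{\max\{2,k-1\}}$, and bounds for $R,\dots,\nabla^{k-1}R$ along $u$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Call a term \emph{harmless} if its $L^2$ norm is at most $C\|u_x\|_k$. Any
multilinear expression in $q_{i_1},\dots,q_{i_r}$ with bounded coefficients
is harmless, provided that
$$
k\geqslant i_1\geqslant\dots\geqslant i_r,\qquad
i_1+\dots+i_r\leqslant k+1 .
$$
Indeed, if $i_1=k$, the other indices are at most $1$. We then measure $q_k$
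in $L^2$ and the other factors in $L^\infty$. If $i_1<k$, we measure
$q_{i_2}$ in $L^2$ and the other factors in $L^\infty$, using
$\|q_{i_1}\|_{L^\infty}\leqslant2\|u_x\|_k$ and
$i_3\leqslant\max\{1,k-2\}$. The same bound holds if $\Phi$ is applied to
some of the factors or to products of them, since $\Phi$ is a contraction on
$L^2$ and on $L^\infty$.

As $u\in C^1(I_\ep;H^{m+1})$, we may commute derivatives. For
$0\leqslant j\leqslant k$ this gives, in $L^2$,
$$
\nabla_tq_j=\nabla_x^{j+1}u_t
+\sum_{l=0}^{j-1}\nabla_x^l\bigl[R(u_t,q_0)q_{j-1-l}\bigr].
$$
Substitute $u_t=\Phi(aq_2+Jq_1+b|q_0|^2q_0)$ and commute $\nabla_x$ with
$\Phi$. The first two terms contribute $(a\nabla_x^3+J\nabla_x^2)\Phi q_j$
to $\nabla_x^{j+1}u_t$, and this is orthogonal to $q_j$. By the Leibniz
rule, everything else is a sum of products whose indices add up to at most
$j+1$. These are harmless unless $j=k$ and all derivatives fall on a single
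factor, raising its index to $k+1$. We write the exceptional terms as
$$
L(S_1q_k)\qquad\text{and}\qquad S_2Lq_k,
$$
where
$$
S_1X=b|q_0|^2X+2b\la q_0,X\ra q_0,\qquad S_2X=aR(X,q_0)q_0 .
$$
The first arises because $\nabla_x^k(b|q_0|^2q_0)-S_1q_k$ involves only
indices below $k$. The second arises from $l=k-1$, because
$\nabla_x^{k-1}\Phi q_2=Lq_k$. Both $S_1$ and $S_2$ are symmetric, and
$\|\nabla_xS_i\|_{L^\infty}\leqslant C$. Since $L$ is skew-symmetric,
$$
\frac12\frac{d}{dt}\|u_x\|_k^2
=\bigl((S_2-S_1)Lq_k,q_k\bigr)+O(\|u_x\|_k^2),
$$
and \eqref{friedrichs} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Choose $\delta>0$ so that the set $\Omega'$ of points of $N$ within
Euclidean distance $\delta$ of $\Omega$ is compact. Let
$\|u_{0x}\|_2\leqslant r$ and $u=u^\ep$. As long as $u(t)$ lies in $\Omega'$
and $\|u_x(t)\|_2\leqslant r+1$, we have
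$\|u_t\|\leqslant\|F(u)\|\leqslant C$. By \eqref{energy} with $k=2$ and by
interpolation, we then have
$$
\|u_x(t)\|_2^2\leqslant r^2+C|t|,\qquad
\|u(t)-u_0\|_{L^\infty}^2\leqslant
C\|u(t)-u_0\|\,\|u(t)-u_0\|_{H^1}\leqslant C|t| .
$$
Here $C$ depends only on $a,b,N,\Omega,r$. Choose $T$ with
$CT<\min\{1,\delta^2\}$. By continuity, both conditions persist on
$I_\ep\cap[-T,T]$. Gronwall's inequality, applied to \eqref{energy} for
$k=3,\dots,m$ in turn, bounds $\|u_x\|_m$ there uniformly in $\ep$. Hence
$[-T,T]\subset I_\ep$ by Proposition~\ref{prop:ode}, and \eqref{energy} with
$k=m$ gives \eqref{uniform}.
\end{proof}

\begin{remark}\label{rem:complete}
If $N$ is complete and $R$, $\nabla R$ are bounded, then $T$ does not depend
on $\Omega$. Indeed, the bounds for $\|u_x\|_2$ and $\|u_t\|$ then do not
involve $\Omega'$. They control the length of $u(t)$ and
$\int_\TT\operatorname{dist}_N(u(t),u_0)\,dx$, so $u$ stays in a bounded,
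hence relatively compact, subset of $N$.
\end{remark}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

\begin{proof}[Proof of existence]
By Proposition~\ref{prop:uniform}, the maps $t\mapsto u^\ep(t)$ are bounded
in $H^{m+1}$ and uniformly Lipschitz in $L^2$ on $[-T,T]$. By the theorems
of Rellich and Ascoli, a subsequence converges in $C([-T,T];H^m)$ to an
$N$-valued map $u$. For every $t$ it also converges weakly in $H^{m+1}$, so
\eqref{form} gives $F(u^\ep(t))\rightharpoonup F(u(t))$ in $L^2$. For
$\psi\in C^\infty(\TT;\RR^d)$, Lemma~\ref{lem:moll} gives
$$
\bigl|(\Phi F(u^\ep)-F(u^\ep),\psi)\bigr|
=\bigl|(F(u^\ep),(\Phi-1)P(u^\ep)\psi)\bigr|\leqslant C\ep .
$$
Integrating \eqref{reg} against $\psi$ and passing to the limit, we obtain
$u(t)=u_0+\int_0^tF(u(s))\,ds$. Thus $u$ is a solution in
$C([-T,T];H^m)\cap L^\infty(-T,T;H^{m+1})$.
\end{proof}

Uniqueness is a consequence of the next lemma.

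\begin{lemma}\label{lem:mono}
Let $u,v\in H^3(\TT;N)$ take values in a compact set $\Omega\subset N$, and
let their $C^2$ norms be at most $M$. Then
$$
|(F(u)-F(v),u-v)|\leqslant C\|u-v\|^2,\qquad C=C(a,b,N,\Omega,M).
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Put $z=u-v$. By \eqref{chord} and $Q(u)u_x=Q(v)v_x=0$,
\begin{equation}\label{normal}
|Q(u)z|+|Q(v)z|\leqslant C|z|^2,\qquad
|Q(u)z_x|=|(Q(u)-Q(v))v_x|\leqslant C|z| .
\end{equation}
We treat the three terms of \eqref{form} separately.

(i) Differentiating $Q(u)u_x=0$ twice shows that
$Q(u)u_{xxx}=2P(u)_xu_{xx}+P(u)_{xx}u_x$ is bounded, and the same holds for
$v$. Since $(z_{xxx},z)=0$, \eqref{normal} gives
$$
(P(u)u_{xxx}-P(v)v_{xxx},z)
=-(Q(u)u_{xxx},Q(u)z)+(Q(v)v_{xxx},Q(v)z)=O(\|z\|^2).
$$

(ii) We have $J(u)u_{xx}-J(v)v_{xx}=J(u)z_{xx}+O(|z|)$, and
$(J(u)z_{xx},z)=-(J(u)_xz_x,z)$ because $J(u)$ is skew-symmetric. The
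K\"ahler condition reads $P(u)J(u)_xP(u)=0$. Therefore, with all matrices
evaluated at $u$, \eqref{normal} gives the pointwise bound
$$
\la J_xz_x,z\ra=\la J_xQz_x,z\ra+\la J_xPz_x,Qz\ra=O(|z|^2).
$$

(iii) We have $G_\xi(u,u_x)-G_\xi(v,v_x)=Sz_x+O(|z|)$, where
$S=\int_0^1G_{\xi\xi}(u,v_x+sz_x)\,ds$. This matrix is symmetric, being an
average of Hessians, and $S_x$ is bounded. Hence
$(Sz_x,z)=-\frac12(S_xz,z)=O(\|z\|^2)$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $u,v\in C(I\times\TT;N)\cap L^\infty(I;H^3)$ solve \eqref{pde} on a
compact interval $I\ni0$. They are bounded in $C^2(\TT)$, and
$u_t,v_t\in L^\infty(I;L^2)$. Lemma~\ref{lem:mono} and Gronwall's inequality
give
\begin{equation}\label{lip}
\|u(t)-v(t)\|\leqslant e^{C|t|}\|u(0)-v(0)\| .
\end{equation}
So the solution is unique in this class, which contains the class of the
theorem.
\end{proof}

\begin{proof}[Proof of the continuity in time]
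The solution constructed above is continuous in $H^m$ and weakly continuous
in $H^{m+1}$. By \eqref{equiv}, the vector $(q_0,\dots,q_m)(t)$ is weakly
continuous in $L^2$, and it is the weak limit of the corresponding vectors
for $u^\ep(t)$. By \eqref{uniform} and lower semicontinuity, its squared
norm is at most $\|u_{0x}\|_m^2+C|t|$. It is therefore strongly continuous
at $t=0$. By \eqref{equiv} again, $u$ is continuous in $H^{m+1}$ at $t=0$.
For any other time $t_0$, repeat the construction with the data
$u(t_0)\in H^{m+1}(\TT;N)$. By uniqueness, the new solution agrees with $u$
near $t_0$. This completes the proof of Theorem~\ref{thm:local}.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:mono} allows any smooth $G$. The term
$R(u_x,Ju_x)Ju_x$ in the flow of Sun and Wang is the gradient at $\xi=u_x$
of $\frac14g(R(\xi,J\xi)J\xi,\xi)$. So that flow also has uniqueness in
$L^\infty(I;H^3)$, as suggested in \cite[Section~1.2]{SW}.
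\end{remark}

\section{Global Existence}\label{sec:global}

Assume the hypotheses of Theorem~\ref{thm:global}, and put $\kappa=K/2$.
Since $T$ does not depend on $m$, smooth data give smooth solutions. We need
only the following bound for them.

\begin{lemma}\label{lem:apriori}
A smooth solution satisfies $\|u_x(t)\|_2\leqslant Ce^{C|t|}$, where $C$
depends only on $a$, $K$ and a bound for $\|u_{0x}\|_2$.
\end{lemma}

The proof uses the known reduction to the Hirota equation and, as in
\cite{SW}, two conservation laws and one almost conserved quantity. The last
is the functional of \cite[Lemma~6.1]{O} without its sextic term. Exact
conservation is not needed, which shortens the computation.

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Regard $x$ as a real variable, and let $J$ act as $i$. Choose a smooth unit
field $e$ with $\nabla_xe=0$, and write $\nabla_te=i\theta e$, $u_x=qe$,
$u_t=fe$. Put $\rho=|q|^2$ and $\sigma=|q_x|^2$, so that
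$f=aq_{xx}+iq_x+a\kappa\rho q$. We have $R(u_t,u_x)e=-i\theta_xe$ and
$R(X,Y)=-Kg(JX,Y)J$. Hence
$$
\theta_x=K\la if,q\ra=K\bigl(a\la iq_x,q\ra-\tfrac12\rho\bigr)_x .
$$
After rotating $e$ by an angle depending only on $t$, the constant of
integration vanishes. Now use $q_t+i\theta q=f_x$ and
$\la iq_x,q\ra iq=\frac12\rho_xq-\rho q_x$ to get
\begin{equation}\label{hirota}
q_t=a(q_{xxx}+3\kappa\rho q_x)+i(q_{xx}+\kappa\rho q).
\end{equation}
The function $q$ is periodic up to a constant phase at each time. So all
integrands below are periodic, and we integrate over $\TT$.

By \eqref{hirota}, $\int\rho$ is constant. So is
$\int(\sigma-\frac\kappa2\rho^2)$, because its derivative equals
\begin{align*}
-2\int\la q_t,q_{xx}+\kappa\rho q\ra
&=-2a\kappa\int\rho\bigl(\la q_{xxx},q\ra+3\la q_{xx},q_x\ra\bigr)\\
&=-a\kappa\int\rho\rho_{xxx}=0 .
\end{align*}
Since $\|q\|_{L^\infty}^2\leqslant\|q\|^2+2\|q\|\|q_x\|$, these two laws
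bound $\|q_x\|$ and $\|q\|_{L^\infty}$ for all time.

Put $X=1+\|q_{xx}\|^2$, and write $\simeq$ for equality up to $O(X)$. Any
integral of a monomial in $q$, $\bar q$ and their derivatives with at most
four derivatives in total is $O(X)$. Indeed, after integration by parts no
factor has more than two derivatives. The integral is then at most
$C\int(1+|q_x|^4+|q_{xx}|^2)$, and
$\int|q_x|^4\leqslant C\|q_x\|_{L^\infty}^2\leqslant CX$. The linear terms
of \eqref{hirota} preserve $\int|q_{xx}|^2$, so
$$
\frac{d}{dt}\int|q_{xx}|^2\simeq6a\kappa\int\la(\rho q_x)_{xx},q_{xx}\ra
=9a\kappa\int\rho_x|q_{xx}|^2+3a\kappa\int\rho_{xx}\sigma_x .
$$
In the derivatives of $\int\rho\sigma$ and $\int\rho_x^2$, only the term
$aq_{xxx}$ produces more than four derivatives. It contributes
$a(\rho_{xxx}-3\sigma_x)$ to $\rho_t$ and
$a(\sigma_{xxx}-3(|q_{xx}|^2)_x)$ to $\sigma_t$. Thus
$$
\frac{d}{dt}\int\rho\sigma\simeq3a\int\rho_x|q_{xx}|^2,\qquad
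\frac{d}{dt}\int\rho_x^2\simeq6a\int\rho_{xx}\sigma_x .
$$
Consequently $E=\int(|q_{xx}|^2-3\kappa\rho\sigma-\frac\kappa2\rho_x^2)$
satisfies $|E'|\leqslant CX$. Since $|E-X|\leqslant C$, Gronwall's
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Lemma~\ref{lem:apriori} and Theorem~\ref{thm:local} with $\Omega=N$,
smooth data have global solutions. Given $u_0\in H^{m+1}(\TT;N)$, mollify it
in $\RR^d$ and apply $\pi$ to obtain smooth curves $u_0^n\to u_0$ in $H^3$.
Their solutions $u^n$ are bounded in $H^3$ on bounded time intervals,
uniformly in $n$. Let $u$ be the maximal solution in $H^{m+1}$ with data
$u_0$. By \eqref{lip}, $u^n(t)\to u(t)$ in $L^2$ whenever $u(t)$ is defined,
so $u$ obeys the same $H^3$ bounds. The existence time in
Theorem~\ref{thm:local} depends only on such a bound. Hence $u$ is defined
on all of $\RR$, and it is unique by \eqref{lip}.
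\end{proof}

\end{document}
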